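\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\hz}{\hat{0}}
\newcommand{\ho}{\hat{1}}
\newcommand{\ZK}[1]{\Z_{#1}\langle K\rangle}

\title{The Euler characteristic of the coset poset\\ of an alternating group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the coset poset of the alternating group $A_n$ has non-zero reduced Euler characteristic for every $n\geq 5$. This answers a question going back to Brown for all simple alternating groups. Modulo large powers of $2$ and $3$, the Euler characteristic is expressed through the M\"obius function of the partition lattice, and hence through compositions. We then determine the $2$-adic or the $3$-adic valuation of this expression. The delicate case occurs when the degree is a sum of two powers of two.
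\end{abstract}

\section{Introduction}

Hall~\cite{Hall} showed that $z$ random elements generate a finite group $G$ with probability
$$P(G,z)=\sum_{H\leq G}\mu(H,G)\cdot[G:H]^{-z}.$$
Bouc observed that $-P(G,-1)$ is the reduced Euler characteristic of the poset of cosets of proper subgroups of $G$. Brown's study~\cite{Brown} of this poset raised the question of whether this number is always non-zero. The answer is yes for solvable groups by work of Gasch\"utz~\cite{Gaschutz}, and for many groups of Lie type by work of Patassini~\cite{Pat09,Pat11}. Shareshian and Woodroofe~\cite{SW} proved that the coset poset is never contractible, and with Guralnick~\cite{GSW} that it is never rationally acyclic. Both papers record the question about the Euler characteristic as open. For alternating groups, Patassini~\cite{Pat13} obtained a positive answer for a family of degrees that includes all $n=q+r$, where $q>n/2$ is prime and $3\leq r\leq 35$. Degrees of this form have density zero. Here we settle the question for every degree $n\geq5$.

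As in the work of Ehrenborg and Readdy~\cite{ER}, the number $(|\pi|-1)!$ in the M\"obius function of the partition lattice counts the orderings of the blocks that end with a distinguished block. Thus a sum over set partitions, weighted by their block sizes, becomes a sum over compositions. The base $p$ expansion of $n$ is a knapsack partition in their sense, and the filter it generates consists of the types whose multinomial coefficient is prime to $p$. We measure the remaining types by their number of carries.

In Theorem~\ref{thm:cong} we reduce $P(A_n,-1)$ to an explicit integer $Z_n$ built from such sums. Theorems~\ref{thm:three} and~\ref{thm:two} give a valuation of $Z_n$ in all large degrees except $n=2^k(2^\ell+1)$ with $k\geq2$ and $\ell$ odd. In these degrees the leading terms cancel. We resolve the cancellation in Section~\ref{sec:twobit} and reach the main result in Theorem~\ref{thm:main}.

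\section{Set partitions, compositions and flags}

For $\pi$ in the partition lattice $\Pi_n$, let $S_\pi$ be the group of permutations preserving each block. Set
$$W_n(t)=\sum_{\pi\in\Pi_n}\mu(\pi,\ho)\cdot[S_n:S_\pi]^{t-1}.$$
By M\"obius inversion, $W_n(1-z)$ is the probability that $z$ random permutations generate a transitive group; compare~\cite{CL,Dixon}. As in~\cite{ER}, order the blocks so that the one containing $n$ comes last. This gives a sum over the compositions $\vec c=(c_1,\ldots,c_k)$ of $n$, which is equivalent to a generating function:
\begin{equation}\label{eq:W}
W_n(t)=\sum_{\vec c}(-1)^{k-1}\frac{c_k}{n}\binom{n}{\vec c}^{t},
\qquad
\sum_{n\geq1}W_n(t)\frac{x^n}{n!^t}=\log\sum_{n\geq0}\frac{x^n}{n!^t}.
\end{equation}
For the equivalence, apply $\theta=x\,d/dx$ to the logarithm and expand. Up to sign, the numbers $W_n(2)$ are the integers studied by Carlitz~\cite{Carlitz}.

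\begin{definition}
For $n\geq2$ define the integer $Z_n$ by
\begin{equation}\label{eq:Z}
Z_n=W_n(2)-\sum_{\substack{ab=n\\ a,b\geq2}}\left(\frac{n!}{a!^b\,b!}\right)^2 Z_b\cdot W_a(2b).
\end{equation}
\end{definition}

\begin{example}\label{ex:small}
We have $W_4(2)=-33$ and $W_4(4)=-63111$. Also $Z_2=-1$, $Z_3=4$, $Z_4=-96$ and $Z_6=53640$. For $n=12$ the right-hand side of~\eqref{eq:Z} is $396-64-260-0-72$ modulo $512$, so $2^9$ divides $Z_{12}$.
\end{example}

A \emph{flag} of length $|\sigma|=k$ is a chain $\ho=\sigma_0>\cdots>\sigma_k=\hz$ in $\Pi_n$ where each $\sigma_i$ has blocks of equal size. Let $L_{\sigma,\pi}$ be the stabilizer of $\sigma$ in $S_\pi$.

\begin{lemma}\label{lem:flag}
We have $Z_n=\sum_{\sigma,\pi}(-1)^{|\sigma|-1}\mu(\pi,\ho)\cdot[S_n:L_{\sigma,\pi}]$.
\end{lemma}
\begin{proof}
Replace each index by its $(-z)$th power, where $z$ is a positive integer. The sum over $\pi$ is then the probability that $z$ random permutations preserve $\sigma$ and generate a transitive group. Flags of length one contribute $W_n(1-z)$. Otherwise $\sigma_{k-1}$ is one of the $n!/(a!^b b!)$ partitions into $b\geq 2$ blocks of size $a$, and $\sigma$ induces a flag on these blocks.

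Condition on a transitive action on the blocks. By Schreier's theorem the stabilizer of a block in the free group of rank $z$ has $b(z-1)+1$ free generators. They act on that block as independent uniform permutations, so they are transitive on it with probability $W_a(b(1-z))$. We obtain~\eqref{eq:Z} with $2$ replaced by $1-z$. This is an identity of Dirichlet polynomials, so we may set $z=-1$.
\end{proof}

\section{The Euler characteristic modulo a prime power}

For a transitive group $H$ let $\beta(H)=\sum(-1)^{|\sigma|-1}$, summed over the flags preserved by $H$. Then $-\beta(H)$ is the M\"obius function of the lattice of $H$-invariant partitions. Write $v$ for the $p$-adic valuation.

\begin{lemma}\label{lem:index}
Let $p\in\{2,3\}$ and $n\geq1000$. If $H\leq S_n$ is transitive, does not contain $A_n$ and has $\beta(H)\neq0$, then $2v([S_n:H])\geq\lfloor n/p^2\rfloor$.
\end{lemma}
\begin{proof}
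Put $e=v([S_n:H])$ and $M=\lfloor n/p^2\rfloor$, and suppose $M>2e$. Choose a Sylow $p$-subgroup of $S_n$ containing one of $H$. It contains a product $D=D_1\times\cdots\times D_M$ of copies of $\Z/p\wr\Z/p$ with disjoint supports, and $R=D\cap H$ has index at most $p^e$ in $D$.

For $I\subseteq\{1,\ldots,M\}$ let $D_I$ be the corresponding subproduct. The number $|D_IR|/|R|$ is a power of $p$ not exceeding $p^e$. Adding indices one at a time, as long as this number grows, we find $I$ with $|I|\leq e$ and $D_i\subseteq D_IR$ for all $i$. Repeating this among the indices outside $I$ gives a second set $I'$. Pick $i\notin I\cup I'$. For any $x,x'\in D_i$ there are now elements $g\in xD_I$ and $g'\in x'D_{I'}$ in $H$.

Since $[g,g']=[x,x']$, we can produce a non-identity element of $H$ moving at most six points. A primitive group not containing $A_n$ has minimal degree at least $\sqrt n/2$; see~\cite[Theorems 5.3A and 5.4A]{DM}. Hence $H$ is imprimitive.

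Next take $x=x'$ to be a $p$-cycle with support $C$. Every point outside $C$ is fixed by $g$ or $g'$. It follows that any block of $H$ with at least two points that meets $C$ contains $C$. Thus the lattice of invariant partitions has a unique atom, different from $\ho$, and $\beta(H)=0$.
\end{proof}

\begin{theorem}\label{thm:cong}
For $p\in\{2,3\}$ and $n\geq1000$ we have
$$P(A_n,-1)\equiv-P(S_n,-1)\equiv Z_n \pmod{p^{\lfloor n/(2p^2)\rfloor-1}}.$$
\end{theorem}
\begin{proof}
Let $G$ be $A_n$ or $S_n$. Sort the $z$-tuples in $G$ first by the group they generate and then by the flags they preserve. At $z=-1$ this gives
$$\sum_{H\leq G\ \mathrm{transitive}}\beta(H)P(H,-1)[G:H]=\sum_{\sigma,\pi}(-1)^{|\sigma|-1}\mu(\pi,\ho)[G:G\cap L_{\sigma,\pi}].$$
By Lemma~\ref{lem:index} only the groups $H\geq A_n$ survive on the left. For $G=S_n$ we get $P(S_n,-1)+2P(A_n,-1)\equiv Z_n$.

For $G=A_n$ the indices on the right agree with those in Lemma~\ref{lem:flag} unless $L_{\sigma,\pi}\leq A_n$. In that case $L_{\sigma,\pi}\cap S_{\sigma_{k-1}}$ is trivial, since it is generated by transpositions. So $L_{\sigma,\pi}$ acts faithfully on the blocks of $\sigma_{k-1}$, and $n!/\lfloor n/2\rfloor!$ divides its index in $S_n$. Such terms vanish, and $P(A_n,-1)\equiv Z_n$.
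\end{proof}

\section{Carries and degrees prime to three}

Fix $p\in\{2,3\}$. Let $s(n)$ be the base $p$ digit sum and let $\lambda(n)=\lfloor\log_pn\rfloor$. Write $R_n$ for the $n$th coefficient of a series $R$. Let $\ZK{p}$ be the ring of power series in $K$ whose coefficients lie in $\Z_p$ and tend to zero.

\begin{lemma}\label{lem:gamma}
There are a constant $c$ and a series $g_1$ such that $\varphi_n=c^n/n!^2$ satisfies $\varphi_{pK}=\varphi_K\,g_1(K)$ for all integers $K\geq0$, as follows.

(a) For $p=3$ we have $c=3$ and $g_1\in1+3K\ZK3$.

(b) For $p=2$ we have $c=4\gamma$ with $\gamma\equiv45\bmod64$ and $\gamma^4\equiv17\bmod256$. Furthermore $g_1=\exp(-\Lambda)$, where $\Lambda\in\Lambda_3K^3+\Lambda_5K^5+32K^7\ZK2$, $v(\Lambda_3)=2$ and $v(\Lambda_5)=3$.
\end{lemma}
\begin{proof}
The sum $\Sigma_r(K)=\sum_{i=0}^{K-1}(i(i+1))^r$ is an odd polynomial of degree $2r+1$.

For $p=3$ we have $g_1(K)=4^{-K}\prod_{i<K}(1+\frac92i(i+1))^{-2}$. The denominators in $\Sigma_r$ divide $(2r+1)!$, so $(9/2)^r\Sigma_r/r$ has coefficients of valuation at least $r-v(r)$. Hence $\log g_1\in3K\ZK3$.

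For $p=2$, Faulhaber's formula and the von Staudt theorem show that $2\Sigma_r$ has coefficients in $\Z_2$. Using $\Sigma_1=(K^3-K)/3$ and $\Sigma_2=(3K^5-5K^3+2K)/15$, we get
$$\log\big((2K-1)!!^2\big)=\sum_{r\geq1}(-1)^{r-1}\frac{4^r}{r}\Sigma_r(K)\equiv-\tfrac{12}{5}K+4K^3-\tfrac85K^5\pmod{32\ZK2}.$$
Write this series as $K\log\gamma+\Lambda(K)$ with $\gamma\in1+4\Z_2$. At $K=4$ we find $\gamma^4\equiv105^2\equiv17\bmod256$, which determines $\gamma$ modulo $64$.
\end{proof}

For $b\geq1$ put
$$F_b=\sum_{n\geq0}\varphi_n^bx^n,\qquad \log F_b=\sum_{n\geq1} w_{b,n}x^n,\qquad \theta\log F_b=\sum_{n\geq1} u_{b,n}x^n.$$
By~\eqref{eq:W} we have $w_{b,n}=\varphi_n^bW_n(2b)$. With $\zeta_n=\varphi_nZ_n$, equation~\eqref{eq:Z} becomes
\begin{equation}\label{eq:zeta}
w_{1,n}=\sum_{ab=n,\ b\geq2}c^{-b}\zeta_b\,w_{b,a}\qquad(n\geq2).
\end{equation}

We omit $b$ when it is fixed. Let $\tau=2b/(p-1)$, so that $v(\varphi_n^b)=\tau s(n)$, and let $\omega(n)=\tau s(n)+\lambda(n)$. If adding $i$ and $j$ produces $\kappa$ carries, then
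\begin{equation}\label{eq:carry}
\omega(i)+\omega(j)-\omega(i+j)\geq2b\kappa-\min(\kappa,1)+\min(\lambda(i),\lambda(j)).
\end{equation}
Let $\I$ consist of the series without constant term such that $v(R_n)\geq\omega(n)$ for all $n$. By~\eqref{eq:carry}, $\Z_p+\I$ is a ring and $1+\I$ is a group. For $\chi\in\ZK p$ define
$$E[\chi]=F_b^{-1}\sum_{n\geq0}\chi(n)\varphi_n^bx^n,\qquad M_r=E[K^r],\qquad u=M_1.$$
Following Dwork~\cite{Dwork}, we compare $x$ with $y=x^p$. Let $E_y$ and $\I(y)$ denote the result of substituting $y$ for $x$, and observe that $p\I(y)\subseteq\I$. Put $g=g_1^b$, $X=c^bx$ and $r_i=\prod_{e=1}^i(pK+e)^{-2b}$. Sorting the indices by their last digit gives
\begin{equation}\label{eq:frob}
E[\chi]=\frac{\sum_{i=0}^{p-1}X^iE_y[g\,r_i\,\chi(pK+i)]}{\sum_{i=0}^{p-1}X^iE_y[g\,r_i]}.
\end{equation}
Each argument of $E_y$ lies in $\Z_p+pK\ZK p$, and $X\in\I$. Induction on the degree, for all $\chi$ at once, shows that
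\begin{equation}\label{eq:EI}
E[\chi]\in\chi(0)+\I.
\end{equation}

\begin{lemma}\label{lem:three}
Let $p=3$ and let $n$ have $j$ non-zero digits. Then $u_{b,n}/3^{\omega(n)}\equiv b^{j-1}\bmod3$.
\end{lemma}
\begin{proof}
Put $\Phi(\varepsilon)=\sum_{i=0}^2X^i\prod_{e=1}^i(\varepsilon+e)^{-2b}$. For $\chi=K$, the numerator in~\eqref{eq:frob} is $E_y[g(\varepsilon+\theta)\Phi]$ and the denominator is $E_y[g\Phi]$, where $\varepsilon=3K$. Work modulo $3\I$, which contains $9\I(y)$ and all $X^i$ with $i\geq3$. For $\Psi\in\Z_3[[\varepsilon]]$ we have $E_y[g\Psi(3K)]\equiv E_y[g](\Psi(0)+3u(y)\Psi'(0))$. Therefore
$$u(x)\equiv\theta\log\Phi(0)+3u(y)\big(1+\theta(\log\Phi)'(0)\big)\equiv X+X^2+3u(y)(1+bX+bX^2).$$
The lemma follows by induction on the number of digits.
\end{proof}

\begin{theorem}\label{thm:three}
If $4\mid n$ and $3\nmid n$, then $Z_n$ has $3$-adic valuation $\lfloor\log_3n\rfloor$.
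\end{theorem}
\begin{proof}
We first show by induction that $v(\zeta_n)\geq s(n)+\lambda(n)$ whenever $3\nmid n$. The term $w_{1,n}$ in~\eqref{eq:zeta} has exactly this valuation. For $a,b\geq2$, the valuation of $c^{-b}\zeta_bw_{b,a}$ exceeds it by at least
$$(b-s(b))(s(a)-1)+\big(s(a)s(b)-s(n)\big)-\big(\lambda(n)-\lambda(a)-\lambda(b)\big).$$
Here $s(a)\geq2$. The last two brackets vanish if the multiplication $a\cdot b$ has no carry, and their difference is positive otherwise. So the excess is positive unless $b=2$ and all digits of $a=n/2$ are $0$ or $1$.

In this exceptional case, if $4\mid n$, then $a$ is even and so has an even number of non-zero digits. Divide by $3^{s(n)+\lambda(n)}$ and reduce modulo $3$. By Lemma~\ref{lem:three}, $w_{1,n}$ gives $1/n$, and $-c^{-2}\zeta_2w_{2,a}=w_{2,a}/4$ gives $-1/a\equiv1/n$. The two terms do not cancel.
\end{proof}

\section{Binary expansions}

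From now on $p=2$, so $\tau=2b$. Let $d_{b,n}$ be the $n$th coefficient of $\log(F_b(x)/F_b(x^2))$. Subtracting~\eqref{eq:zeta} for $n/2$ from~\eqref{eq:zeta} for $n$ when $n$ is even, we obtain for $n\geq3$
\begin{equation}\label{eq:diff}
\zeta_n=d_{1,n}-\sum_{ab=n,\ a,b\geq2}T_b,\qquad T_b=c^{-b}\zeta_b\,d_{b,a}.
\end{equation}
Put $f(n)=3s(n)+\lambda(n)-1$. Let $\I'$ be defined like $\I$, with $f(n)+1$ in place of $\omega(n)$. It is also closed under products.

Part (a) of the next lemma uses Kishore's recurrence~\cite{Kishore}. See Howard~\cite{Howard} for valuations of similar recurrences.

\begin{lemma}\label{lem:one}
Let $b=1$ and $Y=2cy$.

(a) We have $v(u_n)=f(n)$.

(b) We have $w_{2N}=(-1)^N(w_N+e_N)$, where
\begin{equation}\label{eq:e}
\sum_N e_Ny^N=P_0+8(P_1u+P_2\theta u)+16Y^2R.
\end{equation}
Here $u$, $\theta$ and $\I'$ refer to the variable $y$, the series $P_0/2$, $P_1$, $P_2$ lie in $Y\Z_2[[Y]]$, and $R$ is a sum of products of two elements of $\I'$. In particular, $v(e_N)\geq f(N-1)+6$ for $N\geq3$.
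\end{lemma}
\begin{proof}
(a) From $\theta^2F_1=cxF_1$ we get $\theta u+u^2=cx$. Thus $nu_n=-\sum u_iu_{n-i}$ for $n\geq2$. If $i<n-i$ and their addition has $\kappa$ carries, then by induction
$$v(2u_iu_{n-i})\geq f(n)+3\kappa-\min(\kappa,1)+\lambda(i)\geq f(n)+v(n).$$
Equality holds throughout exactly when $i=2^{v(n)}$, and this term occurs exactly when $n$ is not a power of two. Also $v(u_{n/2}^2)\geq f(n)+v(n)$, with equality exactly when $n$ is a power of two. So precisely one term has the least valuation.

(b) Two standard binomial identities give
$$G:=F_1(y)^2=\sum_k\binom{2k}{k}\varphi_ky^k,\qquad F_1(x)F_1(-x)=\sum_k(-1)^k\binom{2k}{k}\varphi_k\,g(k)\,y^k.$$
Hence $\sum e_Ny^N=\frac12\log(g(\theta)G/G)$. We have $\theta G/G=2u$, $\theta^2G/G=2Y-2\theta u$ and $\theta^3G=Y(2\theta+1)G$. So $\theta^3G/G=Y(1+4u)$. For $r\geq3$, induction shows that $\theta^rG/G$ is a combination of $1$, $2u$ and $2\theta u$ with coefficients in $Y\Z[Y]$.

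Since $g-1\in4K^3+8K^3\ZK2$, we get $g(\theta)G/G=1+4P+16(P'u+P''\theta u)$ with $P,P',P''\in Y\Z_2[[Y]]$. Taking logarithms gives~\eqref{eq:e}, as $Y,2u\in\I'$. The last claim holds because the series lies in $P_0+4Y\I'$.
\end{proof}

\begin{lemma}\label{lem:big}
Let $b\geq2$.

(a) For odd $a\geq3$ we have $v(d_{b,a})\geq\omega(a)+1+v(b)$.

(b) For even $a$ we have $v(d_{b,a})\geq\omega(a)+2v(a)-1+v(b)$.

(c) For $j\geq1$ we have $d_{b,2^j}\equiv\varphi_{2^j}^b-\varphi_{2^{j-1}}^b\bmod2^{4b+3j-4}$. Hence equality holds in (b) when $a=2^j$ and $b\geq3$.
\end{lemma}
\begin{proof}
Let $\J$ be the set of $R\in\I$ with $v(R_n)\geq\omega(n)+2v(n)$ for all $n$. Since $v(i+j)\leq v(j)+\kappa$, inequality~\eqref{eq:carry} shows that $\J$ is an ideal of $\Z_2+\I$. It contains $X$ and $8\J(y)$. Set
$$A=E_y[g],\quad \rho=\frac{E_y[gr_1]}{A},\quad A_0=\frac{E_y[g\,\chi(2K)]}{A},\quad A_1=\frac{E_y[gr_1\,\chi(2K+1)]}{A}.$$
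Then~\eqref{eq:frob} and its denominator give
\begin{align}
E[\chi]&=A_0+\frac{X^2\rho(\rho A_0-A_1)}{1-X^2\rho^2}+\frac{X(A_1-\rho A_0)}{1-X^2\rho^2},\label{eq:parts}\\
\sum_a d_{b,a}x^a&=\log A+\tfrac12\log(1-X^2\rho^2)+\sum_{i\ \mathrm{odd}}X^i\rho^i/i.\label{eq:logparts}
\end{align}
In both formulas the first two terms form the even part. By induction on the degree, \eqref{eq:parts} gives $E[\chi]\in\J$ for $\chi\in K^3\ZK2$. Hence $A\in1+4b\J(y)$. Since $r_1=(1+4K(K+1))^{-b}$, we also have $\rho\in1+4b\I(y)$. Finally $X^2\in2^{2b}\J(y)$.

For (a), note that $4b\I(y)\subseteq2b\I$, and that $X^i\in2b\I$ for odd $i\geq3$. For (b), the even part of~\eqref{eq:logparts} lies in $4b\J(y)\subseteq\frac b2\J$.

For (c) put $N=2^{j-1}$. Suppose $R\in\J$, and $R'$ has no constant term and satisfies $v(R'_i)\geq2b\,s(i)$. In $(RR')_N$ the term with $R_i$ involves $j-1-v(i)\geq1$ carries, so $v((RR')_N)\geq4b+3(j-2)$. Apply this to $(A-1)F_b(y)=\sum(g(k)-1)\varphi_k^by^k$, to the non-linear terms of $\log A$, and to the second term of~\eqref{eq:logparts}. For $j=1$ that term contributes $-c^{2b}/2$. We get $d_{b,2N}\equiv(g(N)-1)\varphi_N^b$, as claimed. This number has valuation $2b+3j-1+v(b)$, which is less than $4b+3j-4$ when $b\geq3$.
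\end{proof}

For $n=2^km$ with $m$ odd, let $h(n)=f(m)+\max(3k-2,0)$.

\begin{theorem}\label{thm:two}
For $n\geq2$ we have $v(\zeta_n)\geq h(n)-1$, and $v(\zeta_n)\geq h(n)$ unless $n$ is a power of two. Moreover $v(\zeta_n)=h(n)$ if $s(n)\geq3$, and also if $s(n)=2$ and $4\nmid n$.
\end{theorem}
\begin{proof}
We have $v(\zeta_2)=2$ and $v(\zeta_4)=7$. Proceed by induction using~\eqref{eq:diff}. Let $m\geq3$. By Lemma~\ref{lem:one}, $v(d_{1,n})=h(n)$ for $k=0$. The same holds for $k=1$, since $d_{1,2m}=-2w_{1,m}-e_m$. For $k\geq2$ we have $d_{1,n}=e_{n/2}$, so
\begin{equation}\label{eq:d1}
v(d_{1,n})\geq h(n)+k+1.
\end{equation}
For $m=1$ and $k\geq3$ the lemma gives $v(d_{1,n})\geq4k$.

Write $a=2^j\bar a$ and $b=2^i\bar b$ with $\bar a$ and $\bar b$ odd. Lemma~\ref{lem:big} gives
\begin{equation}\label{eq:T}
v(T_b)-h(n)\geq(s(a)-1)(2b-3s(b))+\Delta+\delta-[s(b)=1].
\end{equation}
The last bracket is $1$ if $s(b)=1$ and $0$ otherwise. The number $\delta$ is $1+i$ if $ij=0$, and $i-1$ otherwise. Finally,
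$$\Delta=3s(a)s(b)+\lambda(\bar a)+\lambda(\bar b)-3s(n)-\lambda(m).$$
We have $\Delta\geq0$, since $\lambda(m)>\lambda(\bar a)+\lambda(\bar b)$ forces a carry. Also $2b-3s(b)\geq0$, with equality only for $b=3$. This proves the bound for $m=1$.

For $m\geq3$ the right-hand side of~\eqref{eq:T} is positive, except in two cases where it is zero. Both require $k\geq2$. The first is $b=2m$, where $v(T_b)=h(n)$ by induction and Lemma~\ref{lem:big}(c). The second is $b=2$ with $s(n)=2$. So in the stated cases exactly one term of~\eqref{eq:diff} has valuation $h(n)$.
\end{proof}

\section{Degrees with two binary digits}\label{sec:twobit}

Let $B=2^\ell$ with $\ell$ odd, let $m=B+1$ and let $n=2^km$. Then $h(m)=\ell+5$, and $h(n)=\ell+3k+3$ for $k\geq1$. We say that a contribution to $\zeta_n$ has \emph{level} $e$ if its valuation is $h(n)+e$. Put $\psi_j=\varphi_{2^j}/c$. Since $\psi_j=\psi_{j-1}\exp(-\Lambda(2^{j-1}))$, these units converge to a limit $\psi\equiv\gamma^3/9\equiv13\bmod64$.

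\begin{lemma}\label{lem:rec}
Omitting the middle term when $k=0$, we have
\begin{equation}\label{eq:rec}
\zeta_n\approx d_{1,n}+\tfrac14d_{2,n/2}+\sum_{i=0}^{k-1}\zeta_{2^im}\big(\psi_{k-i-1}^{2^im}-\psi_{k-i}^{2^im}\big).
\end{equation}
The error has level at least $4$ for $\ell=1$ and $k\geq2$, and at least $6$ for $\ell=3$. For $\ell\geq5$ it has level at least $9$ when $k\leq2$, and at least $7$ when $k\geq3$.
\end{lemma}
\begin{proof}
The middle term is $-T_2$. For $b=2^im$, Lemma~\ref{lem:big}(c) gives the $i$th summand. The error lies $2b-3-v(b)$ levels above the bound~\eqref{eq:T}, and that bound is at least $1$ for $i=0$.

The remaining terms $T_b$ are estimated by~\eqref{eq:T}. For $b=4$ we gain two levels because $v(\zeta_4)=7$. This gives level at least $9$ for $k=2$ and at least $7$ for $k\geq3$. Larger powers of two give level at least $12$. If $s(a),s(b)\geq2$, then $\Delta\geq3s(a)s(b)-7$, and the level is at least $9$ unless $b=3$ and $s(a)=2$. That case forces $m=9$ and has level at least $6$.
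\end{proof}

Observe that an error of level $e$ in $\zeta_{2^im}$ changes the right-hand side of~\eqref{eq:rec} at level at least $e$. We also need two facts about coefficients at $2^i$, where $i\geq1$, valid for every $b$. First, by counting carries, a product of two elements of $\I$ has $2^i$th coefficient of valuation at least $2\tau+2i-2$. Second, let $R$ be a power series over $\Z_2$ in $X,M_1,M_2,\ldots$ in which the monomial $M_1$ has coefficient $a$. Since $M_{r+1}=\theta M_r+uM_r$, the first fact gives
\begin{equation}\label{eq:pow}
R_{2^i}\equiv a\cdot u_{2^i}\pmod{2^{\tau+2i}}.
\end{equation}

Put $V=-2c\,u_{1,B}$, which has valuation $\ell+5$. Put $\hat\zeta_k=\zeta_{2^km}/V$ and $\eta=u_{2,B}/(4u_{1,B})$. For $\ell\geq3$, Lemmas~\ref{lem:one} and~\ref{lem:big} give $w_{1,B}\equiv w_{1,4}\bmod2^{10}$ and $w_{2,B}\equiv w_{2,4}\bmod2^{13}$. Hence
$$\eta\equiv\frac{\gamma^4}{9}\cdot\frac{63111}{33}\equiv31\pmod{256}.$$
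Define numbers $q_{b,i}$ recursively by $\sum_{i=1}^N\binom Ni^{2b}q_{b,i}/i=1+\frac12+\cdots+\frac1N$. The values we need are:
$$\begin{array}{c|ccccc}
i&1&2&4&8&16\\\hline
q_{1,i}&1&-5&-677&-874088357&-12197\bmod2^{17}\\
q_{2,i}&1&-29&-1047469&10195\bmod2^{14}&
\end{array}$$

\begin{lemma}\label{lem:limit}
For $b\in\{1,2\}$, $\alpha\in\{1,2,4,8,16\}$ and $\ell\geq21$ we have
$$w_{b,\alpha m}\equiv-2b\,q_{b,\alpha}\,\varphi_\alpha^b\,u_{b,B}\pmod{2^{2\ell+4b-2}}.$$
\end{lemma}
\begin{proof}
In this proof let $y=x^{2\alpha}$. Sorting the indices modulo $2\alpha$ gives $F_b(x)=F_b(y)\,E_y[\tilde g\,\Phi(x,2\alpha K)]$, where
$$\tilde g(K)=g(K)g(2K)\cdots g(\alpha K),\qquad \Phi(x,\varepsilon)=\sum_{i<2\alpha}\varphi_i^bx^i\prod_{e=1}^i(1+\varepsilon/e)^{-2b}.$$
Treat $x$ and $y$ as independent, and let $R^{(i)}(y)$ be the coefficient of $x^{\alpha+2\alpha i}$ in $\log E_y[\tilde g\Phi]$. Then $w_{b,\alpha m}=\sum_{i\geq0}R^{(i)}_{B/2-i}$.

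A monomial of this degree in $x$ needs at least $i+1$ non-constant terms of $\Phi$. So $R^{(i)}$ is $2^{\tau+i}$ times a series over $\Z_2$ in the $M_r$. For $1\leq i\leq B/4$ we have $s(B/2-i)=\ell-1-s(i-1)$, and~\eqref{eq:EI} shows that the $i$th term has valuation at least $3\ell-2$. For larger $i$ the factor $2^i$ suffices.

The coefficient of $M_1$ in $R^{(0)}$ is $2\alpha[x^\alpha]\partial_\varepsilon\log\Phi(x,0)=-4b\,q_{b,\alpha}\varphi_\alpha^b$. Apply~\eqref{eq:pow}, and note that $u_B-2u_{B/2}=Bd_{b,B}$ has valuation at least $4\ell$.
\end{proof}

Define $\xi_0=1$, and define $\xi_k$ for $1\leq k\leq4$ by
\begin{equation}\label{eq:xi}
\sum_{i=0}^k\xi_i\,\psi_{k-i}^{2^i}=q_{1,2^k}\,\psi_k+8\gamma\eta\,q_{2,2^{k-1}}\,\psi_{k-1}^2.
\end{equation}

\begin{proposition}\label{prop:limit}
For $\ell\geq21$ the numbers $\zeta_{4m}$, $\zeta_{8m}$ and $\zeta_{16m}$ have levels $7$, $3$ and $6$.
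\end{proposition}
\begin{proof}
Divide~\eqref{eq:rec} by $V$ and insert Lemma~\ref{lem:limit}. Modulo $2^{18}$ we obtain the difference of the equations~\eqref{eq:xi} for $k$ and $k-1$. So $\hat\zeta_k$ agrees with $\xi_k$ up to the errors in Lemma~\ref{lem:rec}.

We have $\psi_j=\gamma^{2^j-1}/o_j^2$, where $o_j$ is the odd part of $(2^j)!$. Hence $\gamma$ cancels from~\eqref{eq:xi} when we pass to $\bar\xi_k=\gamma^{1-2^k}\xi_k$. The table gives
\begin{align*}
\bar\xi_1&=8\eta-6,&\bar\xi_3&=-128\,(6775011+80010875\,\eta)/99225,\\
\bar\xi_2&=-16\,(13/3+15\eta),&\bar\xi_4&\equiv1024\,(45+13\eta)\pmod{2^{17}}.
\end{align*}
As $\eta\equiv31\bmod256$, the valuations for $k=2,3,4$ are $11$, $10$ and $16$. Subtracting $3k-2$ gives the levels.
\end{proof}

For large $k$ we need estimates that also hold for small $\ell$.

\begin{lemma}\label{lem:stable}
For $\ell\geq3$ we have
$$\frac{w_{1,m}}V\equiv1\bmod4B,\qquad \frac{d_{1,2m}}V\equiv q_{1,2}\psi_1-1\bmod8B,\qquad \frac{d_{1,4m}}V\equiv q_{1,4}\psi_2-q_{1,2}\psi_1\bmod2^9.$$
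\end{lemma}
\begin{proof}
Let $b=1$. We have $m^2w_m=V-\sum_{1<i<B}u_iu_{m-i}$. By Lemma~\ref{lem:one}(a), the pair $\{B/2,B/2+1\}$ contributes $2BV$ times a unit, and every other pair contributes a multiple of $8BV$. Since $m^2\equiv1+2B\bmod4B$, the first congruence follows. This argument also applies with $2B$ in place of $B$.

Now use~\eqref{eq:e}. Modulo $8BV$, only the term $8Yu$ contributes to $e_m$, and it gives a fixed multiple of $V$. Modulo $2^9V$, only $8Yu$, $8Y\theta u$ and $8Y^2u$ contribute to $e_{2m}$. They give fixed multiples of $16c\,u_{2B+1}$, $16c(2B+1)u_{2B+1}$ and $32c^2u_{2B}$. By the first congruence these are $32cV$, $32cV$ and $-32cV$ modulo $2^9V$. Hence the last two quotients are independent of $\ell$ to the stated precision. Their values follow from Lemma~\ref{lem:limit} on letting $\ell$ grow.
\end{proof}

In the next two lemmas $b=2$. Put $N=2^jm$ and $\nu_j=\ell+8+3j$. An element of $\J$ has $N$th coefficient of valuation at least $\nu_j$. We use two further bounds.

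\begin{itemize}
\item[(P)] A product of two elements of $\J$ has $N$th coefficient of valuation at least $\nu_j+2j$ for $j\geq1$, and at least $\nu_0+2\ell$ for $j=0$.
\item[(Q)] If $R\in\mathbb Q_2+2^e\I(y)$, then the coefficient of $y^N$ in $X^2R$ has valuation at least $\nu_j+4+e+2j$.
\end{itemize}
Bound (Q) is the value of $8+e+\omega(N-1)$. For (P), a term with $i+i'=N$ and $\kappa$ carries exceeds $\nu_j$ by at least
$$4\kappa+2v(i)+2v(i')-2j+\big(\lambda(i)+\lambda(i')-\lambda(N)\big).$$
For $j\geq1$ we have $v(i),v(i')\geq j-\kappa$. The bracket is then non-negative, since either one part is at least $2^jB$ or both exceed $2^j$. For $j=0$ the even part has valuation $\ell-\kappa$, and the bracket is at least $-\min(\kappa,1)$.

\begin{lemma}\label{lem:moments}
Let $\ell\geq3$ and $\Theta=c^2u_{2,B}=-8\gamma\eta V$. Then:

(a) $w_{2,m}\equiv(-4+10B)\Theta\bmod8B\Theta$.

(b) $d_{2,2m}\equiv(4+116\gamma^2+8B)\Theta\bmod16B\Theta$.

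(c) $(M_3)_{2m}\equiv8\gamma^2(11+B)\Theta\bmod32B\Theta$, and $64\Theta$ divides $(M_5)_{2m}$ and $(M_6)_{2m}$.
\end{lemma}
\begin{proof}
Let $\chi\in K^3\ZK2$ and write $\chi(1+\varepsilon)(1+\varepsilon)^{-4}=\sum a_i\varepsilon^i$. The series $A_0$, $A-1$ and $X^2$ lie in $8\J(y)$. So the odd part of~\eqref{eq:parts}, divided by $X$, is $a_0+2a_1M_1+4a_2M_2$ modulo $8\J(y)$. We have $2u_{B/2}\equiv u_B$ and $4(M_2)_{B/2}\equiv Bu_B$ modulo $4Bu_B$, the latter because $M_2=\theta u+u^2$. Therefore
\begin{equation}\label{eq:top}
E[\chi]_m\equiv(a_1+a_2B)\Theta\pmod{4B\Theta}.
\end{equation}
Part (a) follows in the same way from~\eqref{eq:logparts}, since $\rho\equiv1-8M_1+40M_2\bmod16\J(y)$.

For (b), use $g(1+\varepsilon)=\gamma^2(1+2\varepsilon)^{-4}g(\varepsilon)$ and apply~\eqref{eq:top} to $(g-1)/8$. By (P), the term $\log A$ in~\eqref{eq:logparts} contributes $(4-12\gamma^2+(82\gamma^2-10)B)\Theta$. By~\eqref{eq:pow}, the next term contributes $128\gamma^2\Theta$. Finally $82\gamma^2-10\equiv8\bmod16$.

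For (c), take $\chi=K^r$ with $r\in\{3,5,6\}$ in~\eqref{eq:parts} and work modulo $32B\Theta$. By (P) and~\eqref{eq:top}, the term $A_0$ contributes $2^r\gamma^2(r-12+aB)\Theta$, where $a$ is an integer and $a=49$ for $r=3$. The coefficient of $M_1$ in $\rho A_1$ is $2r-16$, and all its non-constant coefficients are even. By~\eqref{eq:pow} the second term contributes $-16\gamma^2(2r-16)\Theta$. Adding the two gives the result.
\end{proof}

\begin{lemma}\label{lem:scale}
For $k\geq3$ we have $\frac14d_{2,n/2}\approx-\frac12\Lambda_3\,8^{k-3}(M_3)_{2m}$. The error has level at least $3$ for $\ell=1$, and at least $\min(k+1,6)$ for $\ell\geq3$.
\end{lemma}
\begin{proof}
Let $L_j$ be the least value of $v(E[\chi]_N)-\nu_j$ over $\chi\in K^5\ZK2$. We have $L_0\geq0$, and~\eqref{eq:parts} and (Q) give $L_{j+1}\geq\min(L_j+2,5,2+2j)$. So $L_1\geq2$, $L_2\geq4$, and $L_j\geq5$ for $j\geq3$.

Let $j\geq1$. We have $g-1\equiv-2\Lambda_3K^3-2\Lambda_5K^5\bmod32K^6\ZK2$. Also $\log A-(A-1)$ is $32$ times a product as in (P). The second term of~\eqref{eq:logparts} satisfies (Q) with $e=2$. Hence
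$$v\big(d_{2,2N}+2\Lambda_3(M_3)_N\big)\geq\nu_j+3+\min(1+L_j,\,2+2j).$$
For $j=1$ and $\ell\geq3$, Lemma~\ref{lem:moments}(c) raises the minimum to $4$.

We now use~\eqref{eq:parts} with $\chi=K^3$ to show that $(M_3)_{2N}-8(M_3)_N$ has valuation at least $\nu_{j+1}+6$, or at least $\nu_{j+1}+4$ if $\ell=1$. The series $A_0-8M_3$ equals $64(M_3^2-M_6)$ plus $128$ times terms that are products as in (P) or have the form $E[K^6\chi']$. The second term of~\eqref{eq:parts} is $X^2R$ with $R\equiv-1+2M_1-4M_2\bmod8\I(y)$. For $j\geq2$, or for $\ell=1$, the claim follows from (P), (Q) and the bounds on $L_j$.

For $j=1$ and $\ell\geq3$ we need three improvements. The coefficient $(M_6)_{2m}$ is covered by Lemma~\ref{lem:moments}(c). The off-diagonal terms of $M_3^2$ occur in pairs, and the diagonal term has valuation at least $2\nu_0$. At the odd index $2B+1$, the coefficient of $M_1$ gains a factor $4$ by Lemma~\ref{lem:big}(a), so that of $M_2=\theta u+u^2$ gains a factor $2$. Hence (Q) applies with $e=3$.

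Taking $j=k-2$ proves the lemma, since $h(n)=\nu_j+1$.
\end{proof}

\begin{theorem}\label{thm:twobit}
The level of $\zeta_n$ is $2$ for $\ell=1$ and $k\geq3$, is $4$ for $\ell=3$ and $k\geq4$, and is $5$ for $\ell\geq5$ and $k\geq5$.
\end{theorem}
\begin{proof}
For $j\geq1$, Lemma~\ref{lem:gamma} gives $\psi_{j-1}^b-\psi_j^b\in b\Lambda_38^{j-1}\psi^b(1+2^{2j-1}\Z_2)$. Insert this, \eqref{eq:d1} and Lemma~\ref{lem:scale} into~\eqref{eq:rec}. For $k\geq3$ we obtain
\begin{equation}\label{eq:C}
\zeta_n\approx\tfrac12\Lambda_3\,8^{k-1}C_k,\qquad C_k=m\sum_{i=0}^{k-1}2^{1-2i}\zeta_{2^im}\psi^{2^im}-\frac{(M_3)_{2m}}{64}.
\end{equation}
The right-hand side has level $v(C_k)-\ell-5$. The $i$th summand has level $1$ for $i=0$. For $i\geq1$ its level is that of $\zeta_{2^im}$ plus $i-1$. In each case its error lies at least $2(k-i)-1$ levels higher.

\emph{The case $\ell=1$.} The recurrence $N^3\varphi_N^2=\sum_{i=1}^N(M_3)_i\,\varphi_{N-i}^2$ gives $(M_3)_6=-100245628080\,\varphi_6^2$. By Example~\ref{ex:small}, $\zeta_3=64\gamma^3/9$ and $\zeta_6=128\cdot149\gamma^6/45$, and $\zeta_{12}$ has level at least $2$. By induction on $k$, all errors and all summands with $i\geq2$ have level at least $3$. Since $\gamma\equiv\psi\equiv5\bmod8$, we get $C_k/64\equiv3(2+1)+3\equiv4\bmod8$. So the level is $2$.

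\emph{The case $\ell\geq3$.} We first compare~\eqref{eq:rec} with the differences of~\eqref{eq:xi} for $k\leq2$, using Lemmas~\ref{lem:stable} and~\ref{lem:moments}. We have $\hat\zeta_0\equiv1\bmod4B$.

For $k=1$, the only discrepancies modulo $8B$ are $-20\gamma\eta B$ and $-\gamma(\gamma^B-1)$. Each is $4B$ modulo $8B$, so they cancel, and
$$\hat\zeta_1\equiv\gamma(8\eta-6)\pmod{\min(8B,2^7)}.$$
For $k=2$, the only discrepancies modulo $\min(32B,2^9)$ are $-16\gamma\eta B$ and $-\hat\zeta_1\gamma^2(\gamma^{2B}-1)$. Each is $16B$ modulo $32B$, so they cancel too. Hence $\hat\zeta_2\equiv\xi_2\equiv0\bmod\min(32B,2^9)$.

Modulo $64$ we have $2\psi\equiv26$, $\gamma(4\eta-3)\psi^2\equiv13$ and $\gamma^3\eta\equiv43$. Therefore
\begin{equation}\label{eq:C3}
C_3/V\equiv39(1+B)+43(11+B)\equiv2B\pmod{\min(4B,64)}.
\end{equation}
For $k=3$ all errors in~\eqref{eq:C} have level at least $4$, except for the one at $i=1$. That error has level exactly $3$, because $\Lambda(2)/(8\Lambda_3)-1$ has valuation $3$. Since $16$ divides $C_3/V$, the number $\zeta_{8m}$ has level $3$. So for $k\geq4$ the summand $i=3$ has level $5$.

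By induction, the summands with $i\geq4$ have level at least $6$, and the error in~\eqref{eq:C} has level at least $5$ for $k=4$ and at least $6$ for $k\geq5$. For $\ell=3$, equation~\eqref{eq:C3} gives $C_k/V\equiv16\bmod32$. For $\ell\geq5$ it gives $C_k/V\equiv32\bmod64$. So in the latter case the level is at least $5$ for $k=4$ and exactly $5$ for $k\geq5$.
\end{proof}

Putting the three valuation theorems together gives our main result.

\begin{theorem}\label{thm:main}
For every $n\geq5$ the coset poset of $A_n$ has non-zero reduced Euler characteristic, that is, $P(A_n,-1)\neq0$.
\end{theorem}
\begin{proof}
Let $n\geq1000$. Theorem~\ref{thm:two} determines $v(\zeta_n)$ unless $4\mid n$ and $s(n)\leq2$. Among those degrees, Theorem~\ref{thm:three} applies unless $n=2^k(2^\ell+1)$ with $\ell$ odd. These are covered by Proposition~\ref{prop:limit} and Theorem~\ref{thm:twobit}, unless $2\leq k\leq4$ and $\ell\leq19$. In each covered case $Z_n$ has valuation at most $3\log_2n+6$ at $p=2$, or at most $\log_3n$ at $p=3$. This is less than $\lfloor n/(2p^2)\rfloor-1$, so $P(A_n,-1)\neq0$ by Theorem~\ref{thm:cong}.

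Finitely many degrees remain. Patassini~\cite{Pat13} proved that $P(A_n,-1)\neq0$ whenever $n=q+r$ with $q>n/2$ prime and $3\leq r\leq35$. This covers $8\leq n<1000$, since prime gaps below $1000$ are at most $20$. It also covers $n=2^i+2^k$ for $2\leq k\leq4$ and $10\leq i\leq23$. Indeed, for these $i$ the number $2^i-d$ is prime for
$$d=3,\ 9,\ 3,\ 1,\ 3,\ 19,\ 15,\ 1,\ 5,\ 1,\ 3,\ 9,\ 3,\ 15,$$
respectively. The groups $A_5\cong PSL_2(5)$ and $A_6\cong PSL_2(9)$ are treated in~\cite{Pat09}.

Finally let $n=7$. A non-trivial subgroup normalized by a $7$-cycle contains that cycle. So $7$ divides $\mu(1,A_7)$, and each class of subgroups of order prime to $7$ contributes a multiple of $49$. The other subgroups with non-zero M\"obius function are $A_7$, two classes of $PSL_2(7)$, and the groups of order $21$. They contribute $1-2\cdot15^2+120^2\equiv35\bmod49$.
\end{proof}

The first paragraph of this proof applies equally to the symmetric group, by Theorem~\ref{thm:cong}.

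\begin{corollary}
For $n\geq2^{24}$ the coset poset of $S_n$ has non-zero reduced Euler characteristic.
\end{corollary}

\section{Concluding remarks}

We have not settled the question for all finite groups. A chief factor $A_n^r$ with $r\geq2$ leads to the value at $z=1-2r$; see~\cite{Pat13} for partial results. Lemma~\ref{lem:flag} and the lower bounds in Lemma~\ref{lem:big} are available for these exponents. The exact valuation in Lemma~\ref{lem:one}, however, depends on a second order differential equation. What replaces it?

The levels $7$, $3$, $6$ and $5$ found for large $\ell$ come from explicit cancellations. Is there a structural explanation for them? One may also ask for the sign of $P(A_n,-1)$, which a congruence cannot detect.

Finally, by~\eqref{eq:W} and inclusion--exclusion, $(-1)^{n-1}W_n(2)$ counts the pairs of permutations whose descent sets together cover $\{1,\ldots,n-1\}$ and whose second member fixes $n$. Does $Z_n$ have a similar description?

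\end{document}
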